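\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bl}{\boldsymbol{\lambda}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\lam}{\lambda}
\newcommand{\Lam}{\Lambda}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\title{Analyticity for classical gases via an invariant sector}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Michelen and Perkins that a gas with a repulsive, tempered pair potential $\phi$ has a unique Gibbs measure and an analytic pressure at all activities below $e/C_\phi$. Every Gibbs measure, in finite or infinite volume, yields a solution of an equation $u=\lam Ke^{-u}$. One elementary inequality confines the iterates of this equation to a sector of the complex plane, and Vitali's theorem then gives uniqueness and analyticity together. The same inequality accounts for the factor $e^2$ gained over the cluster expansion.
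\end{abstract}

\maketitle

\section{Introduction}

At low activity a system of interacting particles is a gas: it has a single equilibrium state, and its pressure is analytic. Series expansions prove this in a disk about the origin. For repulsive interactions, however, the size of that disk is dictated by a singularity at negative activity, which has no physical meaning. Michelen and Perkins~\cite{MP} got past this obstruction by working only near the positive axis. Here we prove their theorem by an argument that is hardly longer than the one for the disk.

\subsection{The model}\label{secModel}

Let $\phi:\R^d\to[0,\infty]$ be an even Borel function (a \emph{repulsive} potential) which is \emph{tempered}, meaning that
\[
C_\phi=\int_{\R^d}\bigl(1-e^{-\phi(x)}\bigr)\,dx<\infty\,.
\]
Put $U(x_1,\dots,x_k)=\sum_{i<j}\phi(x_i-x_j)$. The partition function of a bounded Borel set $\Lam$ and the pressure are
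\[
Z_\Lam(\lam)=\sum_{k\ge0}\frac{\lam^k}{k!}\int_{\Lam^k}e^{-U(x_1,\dots,x_k)}\,dx_1\cdots dx_k\,,
\qquad
p_\phi(\lam)=\lim_{V\to\infty}\frac1V\log Z_{\Lam_V}(\lam)\,,
\]
where $\Lam_V$ is the centered cube of volume $V$. For $\lam\ge0$ the limit exists by the usual subadditivity argument: $\log Z_\Lam(\lam)$ is translation invariant, increasing in $\Lam$, and, as $\phi\ge0$, subadditive over disjoint unions.

A \emph{Gibbs measure} in a Borel set $\Lam\subseteq\R^d$ at activity $\lam\ge 0$ is the law of a locally finite random set $\bX\subset\Lam$ satisfying the Georgii--Nguyen--Zessin equation
\begin{equation}\label{eqGNZ}
\E\sum_{x\in\bX}F(x,\bX\setminus\{x\})=\lam\int_\Lam\E\Bigl[F(w,\bX)\prod_{y\in\bX}e^{-\phi(y-w)}\Bigr]\,dw
\end{equation}
for all measurable $F\ge0$. This is equivalent to the definition by the DLR equations~\cite{NZ,Dereudre}. The infinite volume case is $\Lam=\R^d$. We use three standard facts, none of which restricts the activity.
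\begin{enumerate}
\item For bounded $\Lam$, the grand canonical measure satisfies~\eqref{eqGNZ} and gives the empty set probability $1/Z_\Lam(\lam)$~\cite{Dereudre}.
\item For a repulsive, tempered potential, at least one infinite volume Gibbs measure exists at each $\lam\ge0$~\cite[Appendix B]{Jansen}.
\item The law of a locally finite random set $\bX$ is determined by the probabilities $\Prob(\bX\cap B=\emptyset)$ for bounded Borel sets $B$~\cite[Chapter 9]{DVJ}.
\end{enumerate}

\subsection{Main result}

We give a new proof of the main theorem of~\cite{MP}.

\begin{theorem}[Michelen--Perkins]\label{thmMain}
If $\phi$ is repulsive and tempered, then $p_\phi$ is analytic on $[0,e/C_\phi)$, and at each activity in this interval there is exactly one infinite volume Gibbs measure.
\end{theorem}

The classical range, due to Groeneveld, Penrose and Ruelle~\cite{Groeneveld,Penrose,Ruelle}, is $\lam<1/(eC_\phi)$, and Meeron~\cite{Meeron} reached $1/C_\phi$. Michelen and Perkins later replaced $C_\phi$ in Theorem~\ref{thmMain} by a smaller connective constant~\cite{MP2}, and He~\cite{He} extended their method to locally stable hard-core gases. For exponentially decaying potentials, G\"obel, Jenssen, Michelen, Pappik, Perkins and Schiller~\cite{GJMPPS} derived a different criterion from a spectral gap, which is much stronger for hard spheres. Our aim is a simpler proof, and we do not improve any of these thresholds.

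\subsection{Absence of zeros in the complex plane}

For a bounded measurable $\bl:\Lam\to\C$, define $Z_\Lam(\bl)$ by replacing $\lam^k$ with $\bl(x_1)\cdots\bl(x_k)$ inside the integrals. Write $\cN(\lam_0,\eps)$ for the open $\eps$-neighborhood of $[0,\lam_0]$ in $\C$. In~\cite{MP}, Theorem~\ref{thmMain} is deduced from a multivariate zero-freeness theorem. We do not need that theorem, but our method also gives it, with explicit constants.

\begin{theorem}\label{thmZeros}
Let $\phi$ be repulsive and tempered, and let $0<\lam_0<e/C_\phi$. There is $\eps'>0$ such that for all bounded Borel $\Lam$ and all measurable $\bl:\Lam\to\cN(\lam_0,\eps')$, the number $Z_\Lam(\bl)$ is non-zero and has a logarithm of modulus at most $e\int_\Lam|\bl|$.
\end{theorem}

\subsection{Outline of techniques}

Take $C_\phi=1$. In Section~\ref{secGF} we show that every Gibbs measure at activity $\lam$ gives a non-negative solution of
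\begin{equation}\label{eqFP}
u=\lam Ke^{-u}\,,
\end{equation}
where the operator $K$ integrates against measures of mass at most $1$ and does not depend on the Gibbs measure. The solution determines the Gibbs measure and, in finite volume, the partition function. So we must show that it is unique and extends holomorphically in $\lam$ with a uniform bound.

By Vitali's theorem, both claims follow if the iterates of $u\mapsto zKe^{-u}$ stay bounded for complex $z$ near $[0,\lam]$. The inequality $|e^{-s}|\le e^{|s|}$ keeps the iterates in the unit disk when $|z|\le1/e$, which is the classical bound. We replace the modulus by $q(s)=|\im s|/\delta-\re s$. This function is also subadditive and positively homogeneous, but it satisfies
\begin{equation}\label{eqKey}
q(e^{-s})\le e^{q(s)-2+2\delta}\qquad\text{for all }s\in\C,\ \delta>0\,.
\end{equation}
As $\delta\to0$, the extra factor in~\eqref{eqKey} turns $1/e$ into $e$.

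Several ingredients come from earlier work. Equation~\eqref{eqFP} is a variant of the integral identity of~\cite{MP}, itself modeled on the recursion of Weitz~\cite{Weitz}. That identity switches on the interaction of one particle radially. We switch it on with a coupling parameter, in the spirit of Meeron~\cite{Meeron}, and use the generating functionals that go back to Bogoliubov. Applying such a recursion directly to infinite volume measures is an idea of~\cite{MP2}. Extending convergence from small parameters by Vitali's theorem is classical, and~\cite{MP} uses it to compare boundary conditions.

Invariant regions are the standard tool for the discrete hard-core model~\cite{PR}. Sectors are used in~\cite{BC}, and general convex sets in~\cite{BCSV}. The closest result is that of Bencs, Buys and Peters~\cite{BBP}, who obtain invariant convex sets for the same map $s\mapsto\lam e^{-s}$, $\lam<e$, through a change of coordinates. Our sector $\{q\le1\}$ is a horizontal strip in the coordinate $\log(1+s)$ of~\cite{MP}.

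What we add is the inequality~\eqref{eqKey}, and the observation that one may start the complex iteration at the solution given by an arbitrary Gibbs measure. The inequality replaces the change of coordinates, the derivative estimates and the compactness and convexity arguments of~\cite{MP}. The observation replaces its continuous induction over complex activity functions and its whole uniqueness argument, which involves boundary conditions, $k$-point densities and the cluster expansion. No separate uniqueness theorem for tree recursions, as in~\cite{MP2}, is needed either. The only contraction we use is the trivial one at small activity.

\subsection{Notation}

If $C_\phi=0$, the gas is ideal and both theorems are immediate. Otherwise we dilate $\R^d$, which preserves $\lam C_\phi$, and \emph{assume from now on that $C_\phi=1$}. We write $f_v(x)=1-e^{-\phi(x-v)}$, so that $0\le f_v\le1$ and $\|f_v\|_1=1$. The volume of a set $B$ is $|B|$ and its indicator is $\one_B$.

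\section{Generating functionals}\label{secGF}

Let $\cA$ be the set of Borel functions $a:\R^d\to[0,1]$ with $1-a$ integrable, identified when equal almost everywhere, with the metric $\|a-a'\|_1$. Multiplication is a continuous operation on $\cA$, and $v\mapsto f_v$ is continuous in $L^1$. Let $\cB$ be the Banach algebra of bounded continuous functions $\cA\times\R^d\to\C$ with the sup norm, and let $\cB_+$ be the closed subset of non-negative functions.

Fix a Borel set $\Lam\subseteq\R^d$, bounded or not. For $h\in\cB$ define
\begin{equation}\label{eqK}
(Kh)(a,v)=\int_0^1\!\!\int_\Lam a(w)f_v(w)\,h\bigl(a(1-tf_v),w\bigr)\,dw\,dt\,.
\end{equation}
This integrates values of $h$ against a positive measure of mass at most $1$. Also $Kh\in\cB$, by dominated convergence and the $L^1$-continuity of $(a,v)\mapsto af_v$. Note that $K$ depends only on $\phi$ and $\Lam$.

\begin{lemma}\label{lemIdentity}
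Let $\bX$ be drawn from a Gibbs measure in $\Lam$ at activity $\lam\ge0$. Then there is $u\in\cB_+$ such that $u=\lam Ke^{-u}$ and, for all bounded Borel $B\subseteq\Lam$,
\begin{equation}\label{eqVoid}
-\log\Prob(\bX\cap B=\emptyset)=\lam\int_0^1\!\!\int_B e^{-u(1-t\one_B,\,w)}\,dw\,dt\,.
\end{equation}
\end{lemma}

\begin{proof}
By~\eqref{eqGNZ}, $\E\sum_{x\in\bX}g(x)\le\lam\|g\|_1$ for every $g\ge0$. Hence the generating functional $G(a)=\E\prod_{x\in\bX}a(x)$ satisfies $|G(a)-G(a')|\le\lam\|a-a'\|_1$ on $\cA$.

Let $a\in\cA$, let $g:\R^d\to[0,1]$ be integrable, and put $a_t=a(1-tg)$ for $t\in[0,1]$. Since $\sum_{x\in\bX}g(x)$ is almost surely finite, the product rule applies to $\prod_{x\in\bX}a_t(x)$. The derivative in $t$ is continuous and is dominated by this integrable sum. We may therefore differentiate under the expectation, and~\eqref{eqGNZ} gives
\begin{equation}\label{eqDeriv}
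-\frac{d}{dt}G(a_t)=\E\sum_{x\in\bX}a(x)g(x)\prod_{y\in\bX\setminus\{x\}}a_t(y)
=\lam\int_\Lam a(w)g(w)\,G\bigl(a_t(1-f_w)\bigr)\,dw\,.
\end{equation}
The right side is at most $\lam\|g\|_1G(a_t)$, so $G(a(1-g))\ge e^{-\lam\|g\|_1}G(a)$. The case $a=1$ shows that $G>0$ on $\cA$. The case $g=f_v$ shows that the continuous function
\[
u(a,v)=\log G(a)-\log G\bigl(a(1-f_v)\bigr)
\]
takes values in $[0,\lam]$. Now divide~\eqref{eqDeriv} by $G(a_t)$ and integrate over $t$:
\begin{equation}\label{eqLog}
\log G(a)-\log G\bigl(a(1-g)\bigr)=\lam\int_0^1\!\!\int_\Lam a(w)g(w)\,e^{-u(a(1-tg),\,w)}\,dw\,dt\,.
\end{equation}
For $g=f_v$ this reads $u=\lam Ke^{-u}$. For $a=1$ and $g=\one_B$ it is~\eqref{eqVoid}.
\end{proof}

\section{An invariant sector}\label{secSector}

\begin{lemma}\label{lemSector}
Let $0<\lam_0<e$. There are $\eps>0$ and a closed convex set $S$ with $[0,\infty)\subset S\subset\{s:\re s\ge-1\}$ such that $ze^{-s}\in S$ whenever $s\in S$ and $z\in\cN(\lam_0,\eps)$.
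\end{lemma}

\begin{proof}
Define $\delta>0$ by $\lam_0=e^{1-3\delta}$, and set
\[
q(s)=\frac{|\im s|}{\delta}-\re s\,,\qquad S=\{s\in\C:q(s)\le1\}\,,\qquad \eps=\frac{1-e^{-\delta}}{e\,(1+1/\delta)}\,.
\]
The function $q$ is subadditive and positively homogeneous, and $q(s)\le(1+1/\delta)|s|$. The set $S$ is a closed convex sector with apex $-1$, and the two inclusions are clear.

We first prove~\eqref{eqKey}. Write $s=x+iy$ and $r=|y|/\delta$, so that $q(s)=r-x$. Since $|\sin y|\le|y|$ and $\cos y\ge1-|y|$,
\[
e^{x}q(e^{-s})=\frac{|\sin y|}{\delta}-\cos y\le(1+\delta)r-1\le(1+\delta)(r-1+\delta)\le e^{\delta}e^{r-2+\delta}\,,
\]
where the last step uses $t\le e^{t-1}$ and $1+\delta\le e^\delta$. This is~\eqref{eqKey}.

Now let $s\in S$ and $z=\lam+\eta$ with $\lam\in[0,\lam_0]$ and $|\eta|<\eps$. By~\eqref{eqKey} and $|e^{-s}|\le e$,
\[
q(ze^{-s})\le\lam\,q(e^{-s})+q(\eta e^{-s})\le\lam_0e^{-1+2\delta}+(1+1/\delta)\,e\,\eps=1\,.\qedhere
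\]
\end{proof}

\section{The fixed point}\label{secFixed}

We use Vitali's theorem in the following form~\cite[Theorem 6.2.8]{Simon}: \emph{a uniformly bounded sequence of holomorphic functions on a connected open set $\Omega\subset\C$ that converges on a set with a limit point in $\Omega$ converges on all of $\Omega$, and its limit is holomorphic.}

Fix $0<\lam_0<e$, take $\eps$ and $S$ from Lemma~\ref{lemSector}, and put $\Omega=\cN(\lam_0,\eps)$. This set does not depend on $\Lam$.

\begin{lemma}\label{lemFixed}
There are functions $u_z:\cA\times\R^d\to S$, for $z\in\Omega$, with $u_z(a,v)$ jointly Borel and holomorphic in $z$, that have the following property. If $\lam\in[0,\lam_0]$ and $u\in\cB_+$ satisfies $u=\lam Ke^{-u}$, then $u=u_\lam$.
\end{lemma}

\begin{proof}
Let $T_zh=K(ze^{-h})$, and take any $u\in\cB_+$. Each iterate $T_z^ku$ is an entire function of $z$ with values in $\cB$. Since $S$ is closed, convex and contains $0$, the operator $K$ preserves $S$-valued functions. So by Lemma~\ref{lemSector} and induction, $T_z^ku$ is $S$-valued for all $z\in\Omega$ and $k\ge0$. In particular $\|T_z^{k+1}u\|_\infty\le e|z|$ on $\Omega$.

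For real $z\in[0,1)$, the map $T_z$ is a contraction of $\cB_+$, because $e^{-x}$ is $1$-Lipschitz on $[0,\infty)$. For these $z$, then, $T_z^ku$ converges to a limit that does not depend on $u$. By Vitali's theorem, $(T_z^ku)(a,v)$ converges for every $z\in\Omega$ and every $(a,v)$, and the limit $u_z(a,v)\in S$ is holomorphic in $z$. By the identity theorem, it does not depend on $u$. It is jointly Borel as a pointwise limit of continuous functions.

Finally, if $u=T_\lam u$, then the sequence $T_\lam^ku$ is constant, so its limit $u_\lam$ equals $u$.
\end{proof}

\section{Proof of Theorem~\ref{thmMain} and Theorem~\ref{thmZeros}}

\begin{proof}[Proof of Theorem~\ref{thmMain}]
Keep $\lam_0$ and $\Omega$ as above. Given $\Lam$ and a bounded Borel set $B\subseteq\Lam$, take $u_z$ from Lemma~\ref{lemFixed} and define
\[
P_{\Lam,B}(z)=z\int_0^1\!\!\int_Be^{-u_z(1-t\one_B,\,w)}\,dw\,dt\,,\qquad z\in\Omega\,.
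\]
The integrand has modulus at most $e$, so $P_{\Lam,B}$ is holomorphic and $|P_{\Lam,B}(z)|\le e|z||B|$. By Lemmas~\ref{lemIdentity} and~\ref{lemFixed}, \emph{every} Gibbs measure in $\Lam$ at an activity $\lam\in[0,\lam_0]$ satisfies
\begin{equation}\label{eqFinal}
-\log\Prob(\bX\cap B=\emptyset)=P_{\Lam,B}(\lam)\,.
\end{equation}

Take $\Lam=\R^d$. The right side of~\eqref{eqFinal} does not depend on the Gibbs measure, so facts (2) and (3) of Section~\ref{secModel} show that there is exactly one.

Take $\Lam=B=\Lam_V$. By fact (1), equation~\eqref{eqFinal} says that $\log Z_{\Lam_V}=P_{\Lam_V,\Lam_V}$ on $[0,\lam_0]$. Thus the functions $V^{-1}P_{\Lam_V,\Lam_V}$ are holomorphic and uniformly bounded on $\Omega$, and converge to $p_\phi$ on $[0,\lam_0]$. By Vitali's theorem, $p_\phi$ extends holomorphically to $\Omega$. Since $\lam_0<e$ was arbitrary, the proof is complete.
\end{proof}

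The same steps give the multivariate statement.

\begin{proof}[Proof of Theorem~\ref{thmZeros}]
Take $\eps'=\eps/2$, and let $W$ be a convex open neighborhood of $[0,1]$ so thin that $z\bl(w)\in\Omega$ for all $z\in W$ and $w\in\Lam$. Define $T_zh$ by the integral~\eqref{eqK} with $z\bl(w)e^{-h}$ in place of $h$. As before, the iterates $T_z^k0$ are entire in $z$, and for $z\in W$ they are $S$-valued and uniformly bounded.

Put $G(a)=Z_\Lam(z\bl a)$, which is continuous on $\cA$. Termwise differentiation shows that the two ends of~\eqref{eqDeriv} agree when $\lam$ is replaced by $z\bl(w)$ inside the integral. For small $|z|$ we have $|G(a)-1|\le e^{|z|\|\bl\|_1}-1\le1/3$ for all $a$. We can then define $u$ as before, using principal logarithms, and~\eqref{eqLog} holds with the same replacement. So $u$ is a fixed point of $T_z$ in the unit ball of $\cB$. When $e|z|\|\bl\|_\infty<1$, the map $T_z$ is a contraction of this ball, and hence $T_z^k0\to u$.

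By Vitali's theorem, $T_z^k0$ converges pointwise for all $z\in W$ to an $S$-valued limit $u_z$ that is holomorphic in $z$. Taking $a=1$ and $g=\one_\Lam$ in~\eqref{eqLog} gives
\[
Z_\Lam(z\bl)=\exp\left(z\int_0^1\!\!\int_\Lam\bl(w)\,e^{-u_z(1-t\one_\Lam,\,w)}\,dw\,dt\right)
\]
for small $|z|$, and therefore on all of $W$ by the identity theorem. Set $z=1$ and use $|e^{-u_1}|\le e$.
\end{proof}

\end{document}
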